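\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\LinRel}{\mathbf{LinRel}}
\newcommand{\Mat}{\mathbf{Mat}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Vectfin}{\mathbf{Vect}_{\mathrm{fin}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\TrHS}{\Tr_{\mathrm{HS}}}
\newcommand{\TrKI}{\Tr_{\mathrm{KI}}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\sys}[2]{\langle\, #1 \mid #2 \,\rangle}
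\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The structure of partially traced additive categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all partial traces, in the sense of Haghverdi and Scott, on an
arbitrary additive category. The main result is a representation theorem: every
such trace is computed by solving the feedback equation in a faithful module,
and it is defined exactly when the solution gives a morphism and a certain
determinant equals $1$. Conversely, every faithful module with a compatible
determinant gives a partial trace. In particular, every partially traced
additive category has a faithful, trace preserving functor to the category of
linear relations between abelian groups. The partial traces contained in the
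Haghverdi-Scott trace correspond to the subgroups of the algebraic $K$-group
$K_1$. For vector spaces we list all partial traces, and we induce each one from
a familiar totally traced category. The proof combines a form of Gaussian
elimination, valid in any traced category, with the construction of a module of
generalized elements.
\end{abstract}

\section{Introduction}

Haghverdi and Scott \cite{HS} introduced partial traces in order to give a typed
account of Girard's Geometry of Interaction. One of their basic examples is the
operation
\[ f\;\longmapsto\; f_{11}+f_{12}(1-f_{22})^{-1}f_{21} \]
on linear maps $f:A\oplus U\to B\oplus U$, which makes sense in any additive
category. Malherbe, Scott, and Selinger \cite{MSS} found a second such
operation, the kernel-image trace, and proved that every partial trace is
induced from a totally traced category. That category is obtained by a free
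construction, as it is in Bagnol's later proof \cite{Bagnol}. They ended by
asking for a concrete replacement, singling out finite dimensional vector spaces
with their several partial traces. Hoshino \cite{Hoshino} then asked which
partial traces the category of vector spaces has. As a partial answer, he showed
that every abelian category has a largest partial trace, which for vector spaces
is the kernel-image trace.

Our purpose is to describe the partial traces on all additive categories. This
includes matrices over any ring, and operators on Hilbert spaces. We show that a
partial trace always consists of two ingredients: a faithful module, which
determines its values, and a determinant, which decides whether a closed loop is
defined (Theorem~\ref{thm-main}). The module does not have to be given in
advance; we construct it from the axioms. It cannot be dispensed with, since
outside the abelian case different partial traces can take different values on
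the same morphism (Example~\ref{ex-free}). For vector spaces, of finite or
infinite dimension, the theorem yields complete answers to both of the above
questions (Section~\ref{ssec-vect}).

\section{Background}

\subsection{Partially traced categories}

We write as if all monoidal categories and strong monoidal functors were strict.
For partially defined expressions, $x\lesssim y$ means that if $x$ is defined,
then $y$ is defined and equal to $x$. We write $x\simeq y$ if $x\lesssim y$ and
$y\lesssim x$.

\begin{definition}[\cite{HS,MSS}]
A \emph{partial trace} on a symmetric monoidal category is a family of partial
functions $\Tr^U:\mathrm{Hom}(A\otimes U,B\otimes U)\rightharpoonup
\mathrm{Hom}(A,B)$ such that the following hold, whenever they are well typed.
\begin{itemize}
\item \textbf{Naturality:}
  $h\circ\Tr^U(f)\circ g\lesssim\Tr^U((h\otimes 1)\circ f\circ(g\otimes 1))$.
\item \textbf{Dinaturality:}
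  $\Tr^U((1\otimes g)\circ f)\simeq\Tr^{U'}(f\circ(1\otimes g))$ for $g:U'\to U$.
\item \textbf{Strength:} $g\otimes\Tr^U(f)\lesssim\Tr^U(g\otimes f)$.
\item \textbf{Vanishing I:} $\Tr^I(f)\simeq f$.
\item \textbf{Vanishing II:} if $\Tr^V(f)$ is defined, then
  $\Tr^U(\Tr^V(f))\simeq\Tr^{U\otimes V}(f)$.
\item \textbf{Yanking:} $\Tr^U(\sigma_{U,U})\simeq 1_U$.
\end{itemize}
If all the functions are total, the category is \emph{totally traced}
\cite{JSV}. We write $\Tr\subseteq\Tr'$, and say that $\Tr$ is \emph{contained}
in $\Tr'$, if $\Tr^U(f)\lesssim\Tr'^U(f)$ for all $f$.
\end{definition}

\begin{theorem}[{\cite[Sections 3.4 and 6]{MSS}}]\label{thm-mss}
Let $J:\cA\to\cC$ be a faithful strong symmetric monoidal functor into a
partially traced category. Then there is a partial trace on $\cA$, said to be
\emph{induced} by $J$, given by
\[ \Tr^U(f)=g \quad\iff\quad \Tr_{\cC}^{JU}(Jf)=Jg. \]
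Every partial trace on $\cA$ is induced by such a functor into a totally traced
category.
\end{theorem}

Let $\cC$ be totally traced, and let $N$ be a submonoid of its commutative
monoid of scalars $\cC(I,I)$. We write $\cC/N$ for the category in which
parallel morphisms $x,y$ are identified when $n\otimes x=n'\otimes y$ for some
$n,n'\in N$. Composition, tensor, and trace commute with multiplication by
scalars, so $\cC/N$ is again totally traced.

\subsection{Additive categories}

Throughout, $\cA$ is an essentially small additive category, with the monoidal
structure $\oplus$. (Large categories can be treated by enlarging the universe.)
For a ring $R$, we write $\Mat(R)$ for the additive category whose objects are
natural numbers and whose morphisms are matrices over $R$. We often describe
morphisms of $\cA$ by linear expressions in formal variables.

\begin{notation}
The components of $f:A\oplus U\to B\oplus U$ are $f_{11}:A\to B$,
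$f_{12}:U\to B$, $f_{21}:A\to U$, and $f_{22}:U\to U$. We put
\[ D_f=1-f_{22}:U\to U. \]
Feeding the output $U$ of $f$ back to its input amounts to the \emph{feedback
equation} $D_fu=f_{21}a$.
\end{notation}

There are two standard partial traces on $\cA$. The \emph{Haghverdi-Scott trace}
\cite{HS} is $\TrHS(f)=f_{11}+f_{12}D_f^{-1}f_{21}$, defined when $D_f$ is
invertible. The \emph{kernel-image trace} \cite[Section 3.3]{MSS} is defined
when there are $i:A\to U$ and $k:U\to B$ with $f_{21}=D_fi$ and $f_{12}=kD_f$,
and then $\TrKI(f)=f_{11}+f_{12}i$. We have $\TrHS\subseteq\TrKI$.

\subsection{Linear relations}

Let $\LinRel$ be the category whose objects are abelian groups and whose
morphisms $A\to B$ are the subgroups of $A\oplus B$, composed as relations. Like
the category of relations in any regular category, it is compact closed, here
with tensor $\oplus$. (See \cite{BE,BSZ} for the version over a field.) Its
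trace sends a relation $L$ to $\{(a,b)\mid\exists u.\,((a,u),(b,u))\in L\}$.

\begin{definition}
A \emph{module} over $\cA$ is an additive functor $F:\cA\to\Ab$. For a morphism
$h$ of $\cA$, we write $ha$ instead of $(Fh)(a)$. We say that $F$
\emph{evaluates} $f:A\oplus U\to B\oplus U$ to $g:A\to B$ if
\begin{itemize}
\item[(E1)] for every $a\in FA$, there is $u\in FU$ with $D_fu=f_{21}a$; and
\item[(E2)] whenever $a\in FA$ and $u\in FU$ satisfy $D_fu=f_{21}a$, we have
  $f_{11}a+f_{12}u=ga$.
\end{itemize}
If $F$ is faithful, we write $\Tr_F(f)=g$ in this case.
\end{definition}

Conditions (E1) and (E2) say that the trace of $Ff$ in $\LinRel$ is the graph of
$Fg$. Thus $\Tr_F$ is the partial trace induced by $\cA\to\Ab\to\LinRel$. A
module over $\Mat(R)$ is just a left $R$-module $V$, with $F(n)=V^n$.

\section{Determinants}

In this section we introduce the second ingredient of a partial trace, and show
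how it gives rise to many examples.

\subsection{Definition and first properties}

An automorphism of $U_1\oplus U_2$ is \emph{elementary} if it has the form
$\smat{1}{k}{0}{1}$ or $\smat{1}{0}{k}{1}$.

\begin{definition}\label{def-det}
A \emph{determinant} on $\cA$ assigns to every endomorphism $D$ an element
$\Det(D)$ of a fixed commutative monoid, in such a way that
\begin{itemize}
\item[(D1)] $\Det(1_U)=1$ and $\Det(D\oplus D')=\Det(D)\,\Det(D')$;
\item[(D2)] $\Det(\alpha D\alpha^{-1})=\Det(D)$ for every isomorphism $\alpha$;
\item[(D3)] $\Det(ED)=\Det(D)$ for every elementary automorphism $E$.
\end{itemize}
\end{definition}

By (D2) and (D3), we also have $\Det(DE)=\Det(D)$. We do not require $\Det$ to
be multiplicative under composition. For example, on finite dimensional vector
spaces, $D\mapsto\dim\ker D$ is a determinant with values in $(\mathbb N,+)$.

\begin{lemma}\label{lem-det}
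Every determinant has the following properties.
\begin{itemize}
\item[(a)] $\Det(1-gh)=\Det(1-hg)$ for all $g:U'\to U$ and $h:U\to U'$.
\item[(b)] $\Det(\alpha D)=\Det(D\alpha)=\Det(\alpha)\,\Det(D)$ for every
  automorphism $\alpha$.
\item[(c)] If $e$ is an endomorphism of $U\oplus V$ and $\TrKI^V(e)=g$, then
  $\Det(1-e)=\Det(1-g)\,\Det(D_e)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), we use
\[ \mat{1}{g}{0}{1}\mat{1-gh}{0}{0}{1}\mat{1}{0}{h}{1}
 =\mat{1}{g}{h}{1}
 =\mat{1}{0}{h}{1}\mat{1}{0}{0}{1-hg}\mat{1}{g}{0}{1}. \]
For (b), recall Whitehead's observation that $\alpha\oplus\alpha^{-1}$ is a
product of elementary automorphisms; indeed, it equals
$w(\alpha)\,w(-1)$, where
$w(\beta)=\smat{1}{\beta}{0}{1}\smat{1}{0}{-\beta^{-1}}{1}\smat{1}{\beta}{0}{1}$.
Now $(\alpha D)\oplus 1=(\alpha\oplus\alpha^{-1})(D\oplus\alpha)$, and $D\alpha$
is conjugate to $\alpha D$. For (c), if $e_{21}=D_ei$ and $e_{12}=kD_e$, then
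\[ 1-e=\mat{1}{-k}{0}{1}\mat{1-g}{0}{0}{D_e}\mat{1}{0}{-i}{1}. \qedhere \]
\end{proof}

\begin{definition}
Let $S(\cA)$ be the commutative monoid with a generator $[D]$ for each
endomorphism $D$, subject to the relations (D1)--(D3). Thus $D\mapsto[D]$ is the
universal determinant, and every element of $S(\cA)$ has the form $[D]$.
\end{definition}

Recall from \cite{Bass} that $K_1(\cA)$ is the abelian group generated by the
isomorphism classes of automorphisms, subject to $[\alpha\beta]=[\alpha][\beta]$
and $[\alpha\oplus\beta]=[\alpha][\beta]$. For $\cA=\Mat(R)$, it is the usual
group $K_1(R)$.

\begin{proposition}\label{prop-k1}
The element $[D]$ is invertible in $S(\cA)$ if and only if $D$ is an
automorphism. The group of invertible elements of $S(\cA)$ is $K_1(\cA)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-det}(b), there is a homomorphism $K_1(\cA)\to S(\cA)$ sending
$[\alpha]$ to $[\alpha]$. Conversely, send $D$ to its class in $K_1(\cA)$ if it
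is an automorphism, and to a new absorbing element $0$ otherwise. This is a
determinant. The only point to check is that an elementary automorphism $E$ of
$U_1\oplus U_2$ is trivial in $K_1(\cA)$, and this holds because
$E\oplus 1_{U_2}$ is a commutator of automorphisms of
$U_1\oplus U_2\oplus U_2$. We obtain a homomorphism
$S(\cA)\to K_1(\cA)\cup\{0\}$ whose composite with the first one is the
inclusion. Both claims follow.
\end{proof}

\subsection{Restricting a partial trace by a determinant}

\begin{definition}
A determinant $\Det$ is \emph{compatible} with a partial trace $\Tr_0$ if, for
every endomorphism $e$ of $U\oplus V$,
\[ \Tr_0^V(e)=g\ \text{ and }\ \Det(D_e)=1
   \quad\text{imply}\quad \Det(1-e)=\Det(1-g). \]
\end{definition}

By Lemma~\ref{lem-det}(c), every determinant is compatible with $\TrKI$.

\begin{proposition}\label{prop-restrict}
If $\Det$ is compatible with $\Tr_0$, then the restriction $\Tr$ of $\Tr_0$ to
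the morphisms $f$ with $\Det(D_f)=1$ is a partial trace.
\end{proposition}

\begin{proof}
In the naturality and strength axioms, the two morphisms being traced have the
same component $f_{22}$. In vanishing I and yanking, $D_f$ is an identity.
Dinaturality follows from Lemma~\ref{lem-det}(a).

For vanishing II, let $f:A\oplus U\oplus V\to B\oplus U\oplus V$, and suppose
$\Tr^V(f)=h$. Let $e$ be the component of $f$ from $U\oplus V$ to $U\oplus V$.
Then $\Det(D_e)=1$, and $\Tr_0^V(e)=h_{22}$ by naturality. Compatibility gives
$\Det(1-e)=\Det(1-h_{22})$. So the determinant conditions for $\Tr^{U\oplus
V}(f)$ and $\Tr^U(h)$ agree, and vanishing II for $\Tr_0$ finishes the proof.
\end{proof}

\section{Gaussian elimination in a traced category}\label{sec-gauss}

The next two sections prepare the converse of Proposition~\ref{prop-restrict}.
We fix a partial trace $\Tr$ on $\cA$. By Theorem~\ref{thm-mss}, it is induced
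by a functor $\cA\to\cC$ into a totally traced category, and we regard this
functor as an inclusion. In particular, $A\otimes B=A\oplus B$ and $I=0$. The
unique morphisms $A\to0$ and $0\to A$ of $\cA$ are written $!_A$ and $0_A$.

Some care is needed, because $\cC$ is not assumed to be additive. Its morphisms
cannot be added, and $0$ need not be initial or terminal in it. Nevertheless, we
will see that linear equations can be manipulated inside $\cC$.

\begin{notation}
Let $o:A\oplus U\to B$ and $e:A\oplus U\to U$ be morphisms of $\cA$, written as
expressions in an \emph{input} $a$ and an \emph{unknown} $u$. We define
\[ \sys{o}{e}\;=\;\Tr_{\cC}^U\bigl((a,u)\mapsto(o,\;u-e)\bigr)\;\in\;\cC(A,B). \]
It may be read as ``output $o$, where $u$ is such that $e=0$''. Thus
\[ \Tr_\cC^U(f)=\sys{f_{11}a+f_{12}u}{D_fu-f_{21}a}. \]
If $B$ or $U$ is a direct sum, we write a list of outputs or of equations, with
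one equation for each unknown. If $B=0$, the list of outputs is empty.
\end{notation}

Naturality, strength, and vanishing show that such expressions are composed and
tensored by substituting outputs for inputs and pooling the unknowns and
equations. For example,
\[ \sys{o'(b,v)}{e'(b,v)}\circ\sys{o(a,u)}{e(a,u)}
  =\sys{o'(o(a,u),v)}{e(a,u),\ e'(o(a,u),v)}. \]
An expression with no unknowns is just a morphism of $\cA$. By dinaturality, the
unknowns, each with its equation, can be listed in any order. We use these facts
without further comment.

\begin{lemma}\label{lem-gauss}
The following hold in $\cC$.
\begin{itemize}
\item[(a)] If $f_{22}=0$, then $\Tr_\cC^U(f)=f_{11}+f_{12}f_{21}$.
\item[(b)] (Row operations.) For $k:U\to B$ in $\cA$, we have
  $\sys{o}{e}=\sys{o+ke}{e}$.
\item[(c)] (Column operations.) For $i:A\to U$ in $\cA$, we have
  \[ \sys{o(a,u)}{e(a,u)}=\sys{o(a,u+ia)}{e(a,u+ia)}. \]
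\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\alpha(a)=(a,f_{21}a)$ and $\beta(a,u)=f_{11}a+f_{12}u$. Then
$f=(\beta\oplus1)(1_A\oplus\sigma_{U,U})(\alpha\oplus1)$. By naturality,
strength, and yanking, $\Tr_\cC^U(f)=\beta\alpha$.

(b) Put $y=u-e$, and let $\Delta:U\to U\oplus U$ be the diagonal. Define
$h:A\oplus U\oplus U\to B\oplus U$ by
\[ h(a,u,v)=(o+k(u-v),\;y). \]
Then $h\circ(1\oplus\Delta)$ is the map $(a,u)\mapsto(o,y)$. By dinaturality,
\[ \sys{o}{e}=\Tr_\cC^{U\oplus U}\bigl((a,u,v)\mapsto(o+k(u-v),\;y,\;y)\bigr). \]
By vanishing II, we may trace out $v$ first. Since $y$ does not involve $v$,
part (a) shows that the effect is to substitute $y$ for $v$. This leaves the
trace of $(a,u)\mapsto(o+ke,y)$, which is $\sys{o+ke}{e}$.

(c) In terms of matrices, (b) says that $\Tr_\cC^U(f)$ does not change when the
row $(f_{11},f_{12})$ is replaced by $(f_{11}-kf_{21},\,f_{12}+kD_f)$. Our
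hypotheses also hold for $\cA^{\mathrm{op}}\subseteq\cC^{\mathrm{op}}$. Applying
(b) there, with $k=-i$, we find that the column $(f_{11},f_{21})$ can be
replaced by $(f_{11}+f_{12}i,\,f_{21}-D_fi)$. This is the claim.
\end{proof}

\begin{definition}
For an endomorphism $D$ of $U$, let
\[ \Det_\cC(D)=\Tr_\cC^U(1-D)=\sys{}{Du}\in\cC(0,0). \]
\end{definition}

\begin{lemma}\label{lem-detc}
\begin{itemize}
\item[(a)] $\Det_\cC$ is a determinant.
\item[(b)] $\Det_\cC(D)=1$ if and only if $\Tr(1-D):0\to0$ is defined.
\item[(c)] If $\Tr(f)$ is defined, then $\Det_\cC(D_f)=1$.
\item[(d)] If $\TrKI(f)=g$, then $\Tr_\cC(f)=\Det_\cC(D_f)\otimes g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition (D1) follows from Lemma~\ref{lem-gauss}(a) and pooling, and (D2)
from dinaturality. For (D3), let $U=U_1\oplus U_2$ and $E=\smat{1}{k}{0}{1}$.
The morphisms $1-D$ and $1-ED$ differ by a row operation with respect to the
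unknown of type $U_2$. By Lemma~\ref{lem-gauss}(b), they have the same trace
over $U_2$, and hence over $U$. The other kind of elementary automorphism is
conjugate to this one by the symmetry.

(b) The only endomorphism of $0$ in $\cA$ is the identity.

(c) By naturality, $\Det_\cC(D_f)={!_B}\circ\Tr_\cC(f)\circ0_A$, and this is a
morphism of $\cA$.

(d) Let $f_{21}=D_fi$ and $f_{12}=kD_f$. A column operation and then a row
operation give
\[ \Tr_\cC(f)=\sys{ga+kD_fu}{D_fu}=\sys{ga}{D_fu}=\Det_\cC(D_f)\otimes g.\qedhere \]
\end{proof}

\begin{remark}
Without negatives, such closed loops were studied by Hillman \cite{Hillman} and
Jeandel \cite{Jeandel}, who related traces of bialgebra diagrams to flow
equivalence of matrices. Condition (D3) is the counterpart of the row and column
operations on $1-A$ that Franks \cite{Franks} used in that subject.
\end{remark}

\section{A module of generalized elements}\label{sec-module}

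We keep the assumptions of Section~\ref{sec-gauss}. Our aim is a faithful module
that evaluates $f$ to $g$ whenever $\Tr(f)=g$. We first construct small modules
that satisfy (E2). We then adjoin solutions of feedback equations until (E1)
holds, in the manner of the small object argument. The essential point is that
adjoining a solution never identifies two existing elements.

\subsection{Probes}

\begin{definition}
A \emph{probe} is a morphism $\varphi:Z\to X$ of $\cC$, where $Z$ and $X$ are
objects of $\cA$. For $t:X\to A$ in $\cA$, let $\gamma_t:X\to X\oplus A$ be its
graph $x\mapsto(x,tx)$. For $t,t':X\to A$, define
\[ t\approx_\varphi t' \quad\iff\quad
   \gamma_t\circ\varphi=\gamma_{t'}\circ\varphi\ \text{ in }\cC. \]
Let $G_\varphi(A)=\cA(X,A)/{\approx_\varphi}$.
\end{definition}

This relation is borrowed from the string diagram definition of almost sure
equality in categorical probability \cite{ChoJacobs}, with $\varphi$ in the role
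of a distribution.

\begin{lemma}
$G_\varphi$ is a module, and is a quotient of $\cA(X,-)$.
\end{lemma}

\begin{proof}
For $b:X\to A$, the map $(x,a)\mapsto(x,a+bx)$ carries $\gamma_t$ to
$\gamma_{t+b}$. So $t\approx_\varphi t'$ implies $t+b\approx_\varphi t'+b$, and
$\approx_\varphi$ is a congruence on the abelian group $\cA(X,A)$. It is
preserved by composition with any $h:A\to B$, because
$(1\oplus h)\gamma_t=\gamma_{ht}$.
\end{proof}

\begin{lemma}\label{lem-shift}
Let $f:A\oplus U\to B\oplus U$, and suppose that $\tau=\Tr_\cC(f)$ satisfies
$\tau\circ0_A=0_B$. Let $\varphi:Z\to X$ be a probe, and let $t:X\to A$ and
$s:X\to U$ satisfy $D_fs\approx_\varphi f_{21}t$. Then
\[ (1_X\otimes\tau)\circ\gamma_t\circ\varphi=\gamma_{f_{11}t+f_{12}s}\circ\varphi. \]
\end{lemma}

\begin{proof}
Put $b=f_{11}t+f_{12}s$ and $e=D_fs-f_{21}t$, so that $e\approx_\varphi0$. By
the column operation $u\mapsto u+sx$,
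\begin{align*}
(1_X\otimes\tau)\circ\gamma_t
 &=\sys{x,\ f_{11}tx+f_{12}u}{D_fu-f_{21}tx}\\
 &=\sys{x,\ bx+f_{12}u}{D_fu+ex}\\
 &=\chi\circ\gamma_e,
\end{align*}
where $\chi=\sys{x,\ bx+f_{12}u}{D_fu+y}$ has inputs $(x,y)$ of type
$X\oplus U$. Since $\gamma_e\circ\varphi=\gamma_0\circ\varphi$, it remains to
show that $\chi\circ\gamma_0=\gamma_b$. We have
$\chi\circ\gamma_0=\sys{x,\ bx+f_{12}u}{D_fu}$. This is the composite of
\[ 1_X\otimes\sys{f_{12}u}{D_fu}=1_X\otimes(\tau\circ0_A)=1_X\oplus0_B \]
with the map $(x,z)\mapsto(x,z+bx)$, and so it equals $\gamma_b$.
\end{proof}

\begin{corollary}\label{cor-sound}
If $\Tr(f)=g$, then $G_\varphi$ satisfies (E2) for $f$ and $g$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-shift} applies with $\tau=g$, and
$(1\oplus g)\gamma_t=\gamma_{gt}$. So $D_fs\approx_\varphi f_{21}t$ implies
$gt\approx_\varphi f_{11}t+f_{12}s$.
\end{proof}

\subsection{Adjoining solutions}

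\begin{lemma}\label{lem-adjoin}
Suppose that $\Tr(f)$ is defined, where $f:A\oplus U\to B\oplus U$. Let
$\varphi:Z\to X$ be a probe and $t:X\to A$ a morphism of $\cA$. Put
\[ \theta=\sys{x,\ u}{D_fu-f_{21}tx}:X\to X\oplus U,
   \qquad \varphi'=\theta\circ\varphi, \]
and let $\pi:X\oplus U\to X$ and $s:X\oplus U\to U$ be the projections. Then:
\begin{itemize}
\item[(a)] $\pi\circ\varphi'=\varphi$;
\item[(b)] composition with $\pi$ induces an injective morphism of modules
  $G_\varphi\to G_{\varphi'}$;
\item[(c)] $D_fs\approx_{\varphi'}f_{21}t\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\Tr_\cC(f)$ is a morphism of $\cA$, we have
$\sys{}{D_fu-f_{21}a}={!_B}\circ\Tr_\cC(f)={!_A}$. Therefore
\[ \pi\circ\theta=\sys{x}{D_fu-f_{21}tx}=(1_X\oplus{!_A})\circ\gamma_t=1_X. \]

(b) For $c:X\to C$ in $\cA$, we have
\[ \gamma_{c\pi}\circ\varphi'=(\theta\otimes1_C)\circ\gamma_c\circ\varphi,
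   \qquad
   \gamma_c\circ\varphi=(\pi\oplus1_C)\circ\gamma_{c\pi}\circ\varphi'. \]
The first equation holds because $\gamma_{c\pi}\circ\theta$ and
$(\theta\otimes1)\circ\gamma_c$ are both equal to
$\sys{x,\,u,\,cx}{D_fu-f_{21}tx}$. The second follows from (a). Together they
show that $c\approx_\varphi c'$ if and only if $c\pi\approx_{\varphi'}c'\pi$.

(c) Let $e=D_fs-f_{21}t\pi$. By a row operation,
\[ \gamma_e\circ\theta=\sys{x,\ u,\ D_fu-f_{21}tx}{D_fu-f_{21}tx}
   =\sys{x,\ u,\ 0}{D_fu-f_{21}tx}=\gamma_0\circ\theta. \]
Now compose with $\varphi$.
\end{proof}

\begin{proposition}\label{prop-model}
For every probe $\varphi:Z\to X$, there is a directed set of probes
$\varphi_S:Z\to X_S$, with least element $\varphi_\emptyset=\varphi$, and there
are projections $\pi_{S',S}:X_{S'}\to X_S$ in $\cA$ for $S\leq S'$, such that:
\begin{itemize}
\item[(a)] $\pi_{S',S}\circ\varphi_{S'}=\varphi_S$;
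\item[(b)] the projections induce a directed system of injections
  $G_{\varphi_S}\to G_{\varphi_{S'}}$;
\item[(c)] its colimit $F_\varphi$ evaluates $f$ to $g$ whenever $\Tr(f)=g$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\cA$ is small. We define sets
$V_0\subseteq V_1\subseteq\cdots$ of \emph{variables}, starting with
$V_0=\emptyset$. Each variable $v$ will have a type $U_v\in\cA$ and a finite set
$S_v$ of earlier variables. A finite set $S$ of variables is \emph{closed} if
$v\in S$ implies $S_v\subseteq S$, and in that case we put
\[ X_S=X\oplus\bigoplus_{v\in S}U_v. \]
The set $V_{n+1}$ consists of $V_n$ and all triples $v=(f_v,S_v,t_v)$, where
$f_v:A\oplus U_v\to B\oplus U_v$ is a morphism for which $\Tr(f_v)$ is defined,
$S_v\subseteq V_n$ is closed, and $t_v:X_{S_v}\to A$ is a morphism of $\cA$.

The closed subsets of $\bigcup_nV_n$ are directed by inclusion. For a closed set
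$S$, define
\[ \varphi_S=\bigl\langle\, x,\ (u_v)_{v\in S}\ \big|\
   \bigl(D_{f_v}u_v-(f_v)_{21}\,t_v(x,(u_w)_{w\in S_v})\bigr)_{v\in S}\,
   \bigr\rangle\circ\varphi. \]
If $S$ and $S\cup\{v\}$ are closed and $v\notin S$, then $S_v\subseteq S$. By
pooling, $\varphi_{S\cup\{v\}}$ is then obtained from $\varphi_S$ by the
construction of Lemma~\ref{lem-adjoin}, applied to $f_v$ and $t_v\pi_{S,S_v}$.
Every inclusion of closed sets is a finite sequence of such steps, since we can
add the missing variables in order of their first appearance in the sets $V_n$.
This proves (a) and (b).

For (c), suppose $\Tr(f)=g$. Each $G_{\varphi_S}$ satisfies (E2) by
Corollary~\ref{cor-sound}, and hence so does their directed union. For (E1), an
element of $F_\varphi(A)$ is represented by some $t:X_S\to A$. Then $v=(f,S,t)$
is a variable, and by Lemma~\ref{lem-adjoin}(c), the feedback equation for this
element has a solution in $G_{\varphi_{S\cup\{v\}}}$.
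\end{proof}

\subsection{Recovering the trace}

We need two families of probes: the identities $1_X$, and the morphisms
\[ \nu_D=\sys{u}{Du}:0\to U, \]
where $D$ is an endomorphism of $U$. The probe $\nu_D$ serves as a generic
element of the kernel of $D$.

\begin{proposition}\label{prop-complete}
Let $f:A\oplus U\to B\oplus U$, $g:A\to B$, and $D=D_f$. Suppose that
$\Det_\cC(D)=1$, and that $F_{\nu_D}$ and $F_{1_A}$ both evaluate $f$ to $g$.
Then $\Tr(f)=g$.
\end{proposition}

\begin{proof}
Let $\tau=\Tr_\cC(f)$ and $\nu=\nu_D$. We first show that $\tau\circ0_A=0_B$. By
a row operation,
\[ \gamma_D\circ\nu=\sys{u,\ Du}{Du}=\sys{u,\ 0}{Du}=\gamma_0\circ\nu. \]
So the class of $1_U$ in $G_\nu(U)$ solves the feedback equation with input
$0$. By (E2), the class of $f_{12}$ vanishes in $F_\nu(B)$. As
$G_\nu\to F_\nu$ is injective, $\gamma_{f_{12}}\circ\nu=\gamma_0\circ\nu$.
Composing with the projection $U\oplus B\to B$, we get
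\[ \tau\circ0_A=f_{12}\circ\nu=0_B\circ{!_U}\circ\nu=0_B\circ\Det_\cC(D)=0_B. \]

Now let $\varphi=1_A$, and apply (E1) and (E2) to the class of $1_A$ in
$F_\varphi(A)$. We find a closed set $S$ and a morphism $s:X_S\to U$ such that,
with $\pi=\pi_{S,\emptyset}:X_S\to A$,
\[ Ds\approx_{\varphi_S}f_{21}\pi
   \qquad\text{and}\qquad
   f_{11}\pi+f_{12}s\approx_{\varphi_S}g\pi. \]
By the first paragraph, Lemma~\ref{lem-shift} applies, and it gives
\[ (1\otimes\tau)\circ\gamma_\pi\circ\varphi_S=\gamma_{g\pi}\circ\varphi_S. \]
Composing with the projection $X_S\oplus B\to B$ yields
$\tau\circ\pi\circ\varphi_S=g\circ\pi\circ\varphi_S$. But
$\pi\circ\varphi_S=1_A$ by Proposition~\ref{prop-model}(a). Hence $\tau=g$,
which means that $\Tr(f)=g$.
\end{proof}

\section{Representation theorem for partially traced additive categories}

\subsection{The main theorem}

We can now put the pieces together.

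\begin{theorem}\label{thm-main}
Let $\cA$ be an additive category. For every partial trace $\Tr$ on $\cA$, there
are a faithful module $F:\cA\to\Ab$ and a determinant $\Det$, compatible with
$\Tr_F$, such that for all $f:A\oplus U\to B\oplus U$ and $g:A\to B$,
\begin{equation}\label{eqn-main}
 \Tr(f)=g\quad\iff\quad
 F\text{ evaluates }f\text{ to }g\ \text{ and }\ \Det(1-f_{22})=1.
\end{equation}
Conversely, for every faithful module $F$ and every determinant compatible with
$\Tr_F$, formula (\ref{eqn-main}) defines a partial trace.
\end{theorem}

\begin{proof}
The converse is Proposition~\ref{prop-restrict}. Given $\Tr$, choose $\cC$ as in
Section~\ref{sec-gauss}, and put
\[ \Det=\Det_\cC,\qquad
   F=\bigoplus_XF_{1_X}\ \oplus\ \bigoplus_DF_{\nu_D}, \]
where $X$ ranges over the objects and $D$ over the endomorphisms of $\cA$
(which we take to be small). Since $\cA\to\cC$ is faithful, $G_{1_X}=\cA(X,-)$.
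So $F$ contains every representable module, and is therefore faithful.

A direct sum evaluates $f$ to $g$ if and only if each summand does. Hence the
left-to-right direction of (\ref{eqn-main}) follows from
Proposition~\ref{prop-model}(c) and Lemma~\ref{lem-detc}(c), and the other
direction is Proposition~\ref{prop-complete}.

Finally, let $e$ be an endomorphism of $U\oplus V$ with $\Tr_F^V(e)=g$ and
$\Det(D_e)=1$. By (\ref{eqn-main}), $\Tr_\cC^V(e)=g$. By vanishing II in $\cC$,
\[ \Det(1-e)=\Tr_\cC^{U\oplus V}(e)=\Tr_\cC^U(g)=\Det(1-g). \]
Thus $\Det$ is compatible with $\Tr_F$.
\end{proof}

\begin{corollary}\label{cor-linrel}
Every partially traced additive category has a faithful, trace preserving,
strong symmetric monoidal functor to $\LinRel$. The functor can be chosen to
reflect the trace as well if and only if $\Tr(e):0\to0$ is defined for every
endomorphism $e$. In particular, every maximal partial trace has the form
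$\Tr_F$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-main}, $\Tr\subseteq\Tr_F$, which gives the first and last
claims. If $\Tr(e)$ is defined for all $e$, then $\Det$ is constantly $1$, and
so $\Tr=\Tr_F$. Conversely, $\LinRel$ has only one scalar, so in any partial
trace induced from it, all $\Tr(e)$ are defined.
\end{proof}

The next corollary no longer mentions $F$, and is convenient for applications.

\begin{corollary}\label{cor-tests}
Suppose that $\Tr(f)=g$ for some partial trace on $\cA$. Then for all morphisms
$y,i,c$ of the appropriate types:
\begin{itemize}
\item[(a)] $yD_f=0$ implies $yf_{21}=0$;
\item[(b)] $D_fi=f_{21}c$ implies $f_{11}c+f_{12}i=gc$. In particular, $D_fi=0$
  implies $f_{12}i=0$.
\end{itemize}
\end{corollary}

\begin{proof}
By (E1) and (E2), respectively, the conclusions hold after applying the faithful
functor $F$.
\end{proof}

\subsection{Partial traces and $K_1$}

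Call a submonoid $N\subseteq S(\cA)$ \emph{normal} if $n\in N$ and $nx\in N$
imply $x\in N$. The preimage of $1$ under a monoid homomorphism is normal.
Conversely, a normal submonoid $N$ is the class of $1$ for the congruence that
identifies $x$ and $y$ when $nx=n'y$ for some $n,n'\in N$. So by
Proposition~\ref{prop-restrict} and Lemma~\ref{lem-det}(c), there is a partial
trace
\[ \Tr_N\;=\;\text{the restriction of $\TrKI$ to those $f$ with }[D_f]\in N. \]
We call $\cA$ \emph{regular} (in the sense of von Neumann) if for every
endomorphism $D$ there is $D'$ with $DD'D=D$.

\begin{theorem}\label{thm-lattice}
Let $\cA$ be an additive category.
\begin{itemize}
\item[(a)] The map $N\mapsto\Tr_N$ is an order isomorphism from the normal
  submonoids of $S(\cA)$ to the partial traces contained in $\TrKI$.
\item[(b)] It restricts to an order isomorphism from the subgroups of $K_1(\cA)$
  to the partial traces contained in $\TrHS$. The trivial subgroup gives the
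  least of all partial traces on $\cA$.
\item[(c)] If $\cA$ is regular, every partial trace on $\cA$ has the form
  $\Tr_N$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The map is monotone. It reflects the order, because $\Tr_N(1-D):0\to0$ is
defined if and only if $[D]\in N$. Now let $\Tr$ be any partial trace, and let
$N=\{[D]\mid\Det_\cC(D)=1\}$. This is a normal submonoid, and
$\Tr_N\subseteq\Tr$ by Lemma~\ref{lem-detc}(d). If $\Tr\subseteq\TrKI$, then
also $\Tr\subseteq\Tr_N$ by Lemma~\ref{lem-detc}(c).

(b) By Proposition~\ref{prop-k1}, $\TrHS=\Tr_{K_1(\cA)}$, and the normal
submonoids contained in $K_1(\cA)$ are its subgroups. We saw in (a) that every
partial trace contains some $\Tr_N$, so it contains $\Tr_{\{1\}}$.

(c) Let $\Tr(f)=g$ and $D=D_f=DD'D$. Since $(1-DD')D=0$ and $D(1-D'D)=0$,
Corollary~\ref{cor-tests} gives $f_{21}=D(D'f_{21})$ and $f_{12}=(f_{12}D')D$.
So $\TrKI(f)$ is defined. It equals $g$, by Corollary~\ref{cor-tests}(b) with
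$c=1$ and $i=D'f_{21}$. Hence $\Tr\subseteq\TrKI$, and (a) applies.
\end{proof}

\begin{remark}\label{rem-hilb}
In the category of separable Hilbert spaces and bounded operators, every
automorphism $\alpha$ has a countable multiple $\alpha^\infty$, with
$\alpha\oplus\alpha^\infty\cong\alpha^\infty$. Thus $K_1$ is trivial, and
\emph{every} partial trace on this category extends the Haghverdi-Scott trace.

By contrast, for a factor $R$ of type $\mathrm{II}_1$, the Fuglede-Kadison
determinant is an isomorphism $K_1(R)\cong\mathbb R_{>0}$ \cite{LR}. So the
partial traces on $\Mat(R)$ contained in $\TrHS$ correspond to the subgroups of
$\mathbb R_{>0}$. The determinant that Girard uses in \cite{Girard} is therefore
the only quantity that can decide whether such a trace is defined.
\end{remark}

\subsection{The partial traces on vector spaces}\label{ssec-vect}

Fix a field $k$. We use two totally traced categories.
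\begin{itemize}
\item $\mathbf{sVect}$ is the compact closed category of finite dimensional
  super vector spaces, with tensor $\otimes$. The exterior algebra is a faithful
  strong symmetric monoidal functor $\Lambda:(\Vectfin,\oplus)\to\mathbf{sVect}$.
\item $\mathbf{Span}$ is the compact closed category of finite dimensional
  spaces and isomorphism classes of spans of linear maps, with tensor $\oplus$.
  It contains $\Vectfin$. The trace of a linear map $f$ is the span whose apex
  is the solution space $\{(a,u)\mid D_fu=f_{21}a\}$. The scalars form the
  monoid $(\mathbb N,+)$, via dimension.
\end{itemize}

\begin{theorem}\label{thm-vect}
The following is a complete list, without repetitions, of the partial traces on
$(\Vectfin,\oplus)$.
\begin{itemize}
\item[(a)] For each subgroup $H\leq k^\times$, the restriction of $\TrHS$ to
  those $f$ with $\det(1-f_{22})\in H$. It is induced by
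  $\Lambda:\Vectfin\to\mathbf{sVect}/H$.
\item[(b)] For each integer $m\geq1$, the restriction of $\TrKI$ to those $f$
  for which $m$ divides $\dim\ker(1-f_{22})$. It is induced by
  $\Vectfin\to\mathbf{Span}/m\mathbb N$.
\end{itemize}
The trace $\TrHS$ is also induced by $\Vectfin\to\mathbf{Span}$.
\end{theorem}

\begin{proof}
The category is regular, so Theorem~\ref{thm-lattice}(c) applies. We compute
$S=S(\Vectfin)$. Its group of units is $K_1(k)=k^\times$. Let $\delta$ be the
class of the zero endomorphism of $k$. An endomorphism with $n$-dimensional
kernel has the form $\alpha(1\oplus0_{k^n})\beta$, where $\alpha,\beta$ are
invertible and $0_{k^n}$ here denotes the zero endomorphism. By
Lemma~\ref{lem-det}(b), its class is a unit times $\delta^n$, and
$c\delta=\delta$ for $c\in k^\times$. The determinant $\dim\ker$ separates the
powers of $\delta$. Therefore
\[ S=k^\times\sqcup\{\delta,\delta^2,\ldots\}. \]
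A normal submonoid contained in $k^\times$ is a subgroup. A normal submonoid
that contains $\delta^n$ for some $n\geq1$ contains $k^\times$, because
$c\delta^n=\delta^n$. Its set of exponents is closed under sums and nonnegative
differences, so it is $m\mathbb N$ for some $m\geq1$. All of these submonoids
are normal. This gives the list.

The functors in the statement are faithful. Indeed, $h\Lambda g=h'\Lambda g'$
gives $h=h'$ in degree $0$ and then $g=g'$ in degree $1$, and multiplying a span
by a scalar does not change the linear relation that it determines. So each
functor induces some $\Tr_N$, and we can identify $N$ from the closed loops. In
$\mathbf{sVect}$, the trace of $\Lambda e$ is
\[ \sum_j(-1)^j\operatorname{tr}\Lambda^je=\det(1-e), \]
which becomes $1$ in $\mathbf{sVect}/H$ exactly when it lies in $H$. In
$\mathbf{Span}$, the trace of $e$ is $\dim\ker(1-e)$. It is the unit scalar
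exactly when $1-e$ is invertible, and it becomes the unit scalar in
$\mathbf{Span}/m\mathbb N$ exactly when it is divisible by $m$.
\end{proof}

That $\TrKI$, the case $m=1$, is the largest member of this list is Hoshino's
result \cite{Hoshino}. In that case, $\mathbf{Span}/\mathbb N$ is the category
of linear relations over $k$.

\begin{remark}
The Kleene trace $f_{11}+f_{12}(\sum_nf_{22}^n)f_{21}$ was shown in \cite{MSS}
not to be a partial trace. We can now say which partial trace it generates in
finite dimensions. The series converges exactly when $f_{22}$ has spectral
radius less than $1$. The corresponding values of $\det(1-f_{22})$ generate the
group $\mathbb R_{>0}$ if $k=\mathbb R$, and $\mathbb C^\times$ if
$k=\mathbb C$. So over $\mathbb C$ it generates $\TrHS$, and over $\mathbb R$ it
generates the restriction of $\TrHS$ to $\det(1-f_{22})>0$.
\end{remark}

In infinite dimensions, the determinant is replaced by a pair of cardinals. Fix
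an infinite cardinal $\kappa$. Let $\Vect_\kappa$ be the category of vector
spaces of dimension at most $\kappa$, and let $P_\kappa$ be the additive monoid
of pairs of cardinals $\leq\kappa$. Let $\mathbf{Span}_\kappa$ and
$\mathbf{Cospan}_\kappa$ be the compact closed categories of spans and of
cospans in $\Vect_\kappa$. Their product has $P_\kappa$ as its monoid of
scalars.

\begin{theorem}
The partial traces on $(\Vect_\kappa,\oplus)$ correspond bijectively to the
normal submonoids $N$ of $P_\kappa$. The one corresponding to $N$ is the
restriction of $\TrKI$ to those $f$ with
\[ (\dim\ker D_f,\ \dim\coker D_f)\in N. \]
It is induced by
$\Vect_\kappa\to(\mathbf{Span}_\kappa\times\mathbf{Cospan}_\kappa)/N$.
\end{theorem}

\begin{proof}
The category is regular, and $D\mapsto(\dim\ker D,\dim\coker D)$ is a
determinant that takes every value in $P_\kappa$. Suppose that $D$ and $D'$ have
the same value. After adding identities, we may assume that they act on the same
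space and both have rank $\kappa$. Then $D'=\alpha D\beta$ for some
automorphisms $\alpha,\beta$. As in Remark~\ref{rem-hilb}, $K_1$ is trivial, so
$[D]=[D']$. Hence $S(\Vect_\kappa)\cong P_\kappa$, and
Theorem~\ref{thm-lattice} gives the first two claims. The last claim follows as
in Theorem~\ref{thm-vect}, since the trace of an endomorphism $e$ is $\ker(1-e)$
in spans and $\coker(1-e)$ in cospans.
\end{proof}

For example, $N=\{(0,0)\}$ gives $\TrHS$, and $N=\{(n,n)\mid n\in\mathbb N\}$
gives the kernel-image trace on those $f$ for which $1-f_{22}$ is Fredholm of
index zero.

\subsection{Largest and maximal partial traces}

We end by showing what can happen above the kernel-image trace. Part (a) of the
next proposition is Hoshino's theorem \cite{Hoshino}; we include it because it
now has a short proof.

\begin{proposition}
\begin{itemize}
\item[(a)] An abelian category $\cA$ has a largest partial trace. It is induced
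  by the category of relations in $\cA$.
\item[(b)] Let $Q$ be a von Neumann regular ring that is both a left and a right
  classical ring of fractions of a subring $R$. Then $\Mat(R)$ has a largest
  partial trace. It is induced by $\TrKI$ on $\Mat(Q)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Tr(f)=g$ for some partial trace, and let $D=D_f$.

(a) Let $c:P\to A$ and $i:P\to U$ be the pullback of $f_{21}$ and $D$. By
Corollary~\ref{cor-tests}(a), applied to the cokernel of $D$, the map $f_{21}$
factors through the image of $D$. So $c$ is an epimorphism. The relational trace
of $f$ is the image of $(c,f_{11}c+f_{12}i):P\to A\oplus B$. By
Corollary~\ref{cor-tests}(b), this map is $(c,gc)$, whose image is the graph of
$g$.

(b) Matrix rings over $Q$ are regular, so there is $D'$ over $Q$ with $DD'D=D$.
Taking common denominators, we can write
\[ 1-DD'=s_1^{-1}y,\qquad 1-D'D=xs_2^{-1},\qquad D'f_{21}=is_3^{-1}, \]
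where $y,x,i$ are matrices over $R$ and $s_1,s_2,s_3\in R$ are invertible in
$Q$. Then $yD=0$ and $Dx=0$. By Corollary~\ref{cor-tests}, $yf_{21}=0$ and
$f_{12}x=0$. Hence $f_{21}=DD'f_{21}$ and $f_{12}=f_{12}D'D$, so $\TrKI(f)$ is
defined over $Q$. Finally, $Di=f_{21}s_3$ implies $gs_3=f_{11}s_3+f_{12}i$, that
is, $g=f_{11}+f_{12}D'f_{21}$.
\end{proof}

Part (b) covers all commutative domains. It also covers all finite von Neumann
algebras, with $Q$ the algebra of affiliated operators
\cite[Theorem 8.22]{Lueck}. For general rings there is no largest partial trace.

\begin{example}\label{ex-free}
Let $R=k\langle x,y,z\rangle$ be the free algebra, and consider
\[ f=\mat{0}{y}{z}{1-x} \]
in $\Mat(R)$. We claim that for \emph{every} $c\in k$, there is a partial trace
with $\Tr(f)=c$. The algebra $V_c=k\langle x,y,w\rangle/(yw-c)$ has a basis
consisting of the words without the factor $yw$. The homomorphism $R\to V_c$
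that fixes $x,y$ and sends $z$ to $xw$ takes distinct words to distinct basis
elements. So $V_c$ is a faithful $R$-module, and left multiplication by $x$ is
injective on it. The feedback equation $xu=za$ therefore has the unique solution
$u=wa$, and the output is $ywa=ca$. Thus $\Tr_{V_c}(f)=c$.
\end{example}

The next result connects maximal partial traces with the division rings of
fractions studied by Cohn \cite{Cohn}, whose description of their elements by
matrices we follow.

\begin{proposition}
Let $K$ be a division ring that is generated, as a division ring, by a subring
$R$. Then $\Tr_K$ is a maximal partial trace on $\Mat(R)$.
\end{proposition}

\begin{proof}
Consider the formal expressions $p+qD^{-1}r$, where $p\in R$, $q$ is a row and
$r$ a column over $R$, and $D$ is a square matrix over $R$ that is invertible
over $K$. Differences and products of such expressions can be written as such
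expressions, by formulas that use block triangular matrices and are valid in any
$R$-ring in which the matrices $D$ are invertible. If $p+qD^{-1}r\neq0$ in $K$,
then its inverse is an entry of $\smat{p}{q}{-r}{D}^{-1}$. So every element of
$K$ is the value of such an expression.

Let $\Tr_K\subseteq\Tr$. By Theorem~\ref{thm-main}, $\Tr\subseteq\Tr_V$ for some
faithful $R$-module $V$. Let $D$ be an $n\times n$ matrix that is invertible
over $K$. Then $\Tr_K(f)$ is defined when $D_f=D$ and either $B=0$ and
$f_{21}=1$, or $A=0$ and $f_{12}=1$. By (E1) in the first case and (E2) in the
second, $D$ acts bijectively on $V^n$. So every expression $p+qD^{-1}r$ also has
a value in $\mathrm{End}(V)$. If its value in $K$ is $0$, then $\Tr_K$ sends
$\smat{p}{q}{r}{1-D}$ to $0$, hence so does $\Tr_V$, and its value in
$\mathrm{End}(V)$ is $0$ as well.

It follows that the action of $R$ on $V$ extends to $K$. So $V$ is a nonempty
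direct sum of copies of $K$, and $\Tr_V=\Tr_K$. Therefore $\Tr=\Tr_K$.
\end{proof}

\section{Discussion and future work}

We have shown that on an additive category, the axioms of a partial trace leave
room for only one kind of feedback: solving a linear equation in a faithful
module, subject to a determinant condition. For vector spaces, this gives a list
of all partial traces, together with concrete totally traced categories that
induce them.

The results have three limitations. First, they are about additive categories,
and so they do not answer the question of \cite{MSS} for arbitrary partially
traced categories. Negatives are used throughout, and the theorem is false
without them. For example, matrices over $[0,\infty]$ have a total trace that
selects the \emph{least} solution of the feedback equation, and other solutions
can give different outputs.

Second, the functor to $\LinRel$ always preserves the trace, but it does not
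always reflect it. We gave concrete totally traced categories that induce a
partial trace exactly in two situations: when all closed loops are defined, and
for vector spaces. It would be interesting to combine linear relations with an
arbitrary compatible determinant into a single concrete category.

Third, the pair $(F,\Det)$ in Theorem~\ref{thm-main} is not unique. We obtained
a parametrization without repetitions only for the partial traces contained in
$\TrKI$, which for regular categories means all of them. Conditions (E1) and
(E2) assert inclusions between positive primitive formulas, so $\Tr_F$ depends
only on the closed subset of the Ziegler spectrum determined by $F$
\cite{Prest}. This suggests that the model theory of modules is the right tool
for classifying the maximal partial traces on a given category, such as that of
Hilbert spaces.

\end{document}
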